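# A Short Proof of Global Strict Convexity for the Inversion of a Time Dependent Wave Front

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convexification functional of Klibanov, Li and Zhang for the 3D acoustic equation with one point source is revisited. A short proof of its global strict convexity is given. The Carleman weight is attached to the gradient of the function instead of the function itself. The Carleman estimate then follows from the expansion of one square, with explicit constants and without a large parameter. The nonlinearity is absorbed by one application of Hölder's inequality.

## 1. Introduction

Klibanov, Li and Zhang [9] reduced a Coefficient Inverse Problem (CIP) for the acoustic equation to a boundary value problem for a quasilinear elliptic system. Their main theorem [9, Theorem 4.2] says that a Tikhonov-like functional for this system, weighted by a Carleman Weight Function (CWF), is strictly convex on a set of any prescribed diameter. The freedom in the diameter is the meaning of the word *global*. We reprove this theorem, together with the Carleman estimate behind it. The contributions are as follows:

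1. The Carleman estimate is obtained by computing a single cross term (Theorem 4.1). No lower order terms are absorbed and no multipliers are tuned. The result holds for every value $\lambda\ge0$ of the parameter of the CWF.

2. Global strict convexity is deduced in the original space $H^3$, with absolute constants in the convexity inequality (Theorem 4.2). The proof allows for the fact that the residual of an $H^3$ function may be unbounded.

3. For completeness, we derive the convergence of the gradient projection method and an error estimate (Theorem 4.3).

Convexification originates in [6, 7]. The use of Taylor's formula to pass from a Carleman estimate to convexity, and the analysis of the gradient projection method, are taken from [1, 9].

The closest proofs of the Carleman estimate are those of [9, Theorem 4.1], [8, Theorem 4.2] and [10, Theorem 3.1]. Each writes the Laplacian in terms of $e^\varphi u$, where $e^{2\varphi}$ is the CWF. The resulting inequality does not control the horizontal derivatives of $u$. A second identity, for $e^{2\varphi}u\Delta u$, is therefore added with a suitable coefficient, and $\lambda$ is taken large to absorb the errors. The second derivatives, which only [9] treats, need a third computation. The recent commutator proof for a radial weight in [13, Appendix A] also includes the second pairing. We work with the vector field $e^\varphi\nabla u$. Its cross term is positive in all components at once, and the squares that remain bound the second derivatives.

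The ingredients are classical. Passing to first order operators goes back to Carleman [3] and Calderón [2]. Our computation was suggested by the factorization $\partial_z^2-\mu^2=(\partial_z-\mu)(\partial_z+\mu)$ on horizontal Fourier modes, a method used, e.g., in [12]. It is a real variable relative of the weighted identity for $\bar\partial$ in [5]. The two formulas of Lemma 5.1 are familiar from $H^2$ regularity theory [4] and from inequalities with Gaussian weights [14]. Absorbing an $L_p$ coefficient by interpolation is a standard device in unique continuation.

Sections 2 and 3 recall the CIP and the elliptic system. Section 4 contains the functional and the theorems, and section 5 contains the proofs.

## 2. Statement of the Inverse Problem

Write $\mathbf x=(x_1,x_2,x_3)$, $z=x_3$ and $\partial_j=\partial/\partial x_j$. For $A>0$ let
$$
\Omega=(-A/2,A/2)^2\times(0,A),
$$
and let $\Gamma_0$ be the face $\{z=A\}$ of this cube. A source $\mathbf x_0$ below $\Omega$ generates the wave
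$$
c(\mathbf x)u_{tt}=\Delta u,\qquad u(\mathbf x,0)=0,\qquad u_t(\mathbf x,0)=\delta(\mathbf x-\mathbf x_0).
$$
The coefficient $c$ is smooth and positive, equals $1$ outside $\Omega$, and has regular geodesics.

**Coefficient Inverse Problem.** *Recover $c$ in $\Omega$ from $u$ on $\partial\Omega\times(0,T)$ and $u_z$ on $\Gamma_0\times(0,T)$.*

## 3. A System of Coupled Quasilinear Elliptic Equations

We summarize the approximate model of [9, section 3]. Let $\tau$ be the travel time, so that $c=|\nabla\tau|^2$. Two integrations of $u$ in time, followed by a time shift by $\tau(\mathbf x)$, give a function $w$ with
$$
\Delta w-2\nabla\tau\cdot\nabla w_t-w_t\Delta\tau=0,\qquad w(\mathbf x,0)=0,\qquad w_t(\mathbf x,0)>0 .
$$
One replaces $w$ by $\sum_{n=1}^Nw_n(\mathbf x)P_n(t)$, where $P_1,P_2,\dots$ are obtained by orthonormalizing $t,t^2,\dots$ on an interval $(0,T_1)$. Put
$$
W=(\tau,w_1,\dots,w_N),\qquad \alpha(W)=\sum_{n=1}^NP_n'(0)w_n,\qquad d_{kn}=\int_0^{T_1}P_n'P_k\,dt .
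$$
Evaluation at $t=0$ and projection on $P_1,\dots,P_N$ lead to the system
$$
L(W):=\Delta W+F(\nabla W,W)=0\quad\text{in }\Omega,
$$
where
$$
F_0=\frac{2\nabla\tau\cdot\nabla\alpha(W)}{\alpha(W)},\qquad
F_k=\sum_{n=1}^Nd_{kn}\left(F_0w_n-2\nabla\tau\cdot\nabla w_n\right),\quad k=1,\dots,N .
$$
The data prescribe $W$ on $\partial\Omega$ and $W_z$ on $\Gamma_0$. The only property of $F$ needed in our theorems is that it is of class $C^2$ on the half-space $\{\alpha>0\}$.

## 4. Globally Strictly Convex Tikhonov-like Functional

### 4.1. The functional

The norm and scalar product of $L_2(\Omega)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$, and the scalar product of $H^3(\Omega)$ by $[\cdot,\cdot]$. For vector functions we sum over components. In particular, $\|D^2u\|^2=\sum_{i,j}\|\partial_i\partial_ju\|^2$.

As in [9], let $G\in H^3(\Omega)$ carry the boundary data, and seek $W=Q+G$ with $Q$ in
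$$
H_0^3=\{Q\in H^3(\Omega):\ Q|_{\partial\Omega}=0,\ Q_z|_{\Gamma_0}=0\}.
$$
For arbitrary $m,R>0$ define
$$
B(m,R)=\{Q\in H_0^3:\ \|Q\|_{H^3}<R,\ \ \alpha(Q+G)>m\text{ in }\overline\Omega\}.
$$
This set is convex, and it is open because $H^3(\Omega)\subset C^1(\overline\Omega)$. We work on $\mathcal O=B(m/2,2R)$, which contains both $B(m,2R)$ and the closure $\overline B$ of $B(m,R)$.

For $\lambda,b,\beta\ge0$ set
$$
\varphi(z)=\lambda(z+b)^2-\lambda b^2,\qquad
J_{\lambda,\beta}(W)=\|e^\varphi L(W)\|^2+\beta\|W\|_{H^3}^2 .
$$
This is the functional of [9]. On $[0,A]$ we have
$$
\varphi\ge0,\qquad 2\lambda b\le\varphi'\le2\lambda(A+b),\qquad \varphi''=2\lambda .
$$

### 4.2. Theorems

**Theorem 4.1** (Carleman estimate). *Let $\lambda,b\ge0$. If $u\in H^2(\Omega)$, $u|_{\partial\Omega}=0$ and $u_z|_{\Gamma_0}=0$, then*
$$
\|e^\varphi\Delta u\|^2\ \ge\ 2\lambda\|e^\varphi\nabla u\|^2\ \ge\ (4\lambda^2+8b^2\lambda^3)\|e^\varphi u\|^2, \tag{4.1}
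$$
$$
\|e^\varphi D^2u\|^2\ \le\ \left(4+12(A+b)^2\lambda\right)\|e^\varphi\Delta u\|^2 . \tag{4.2}
$$

For $b>0$ and $\lambda\ge1$, adding these bounds gives [9, Theorem 4.1] with $\lambda_0=1$:
$$
\|e^\varphi\Delta u\|^2\ge C_1(\Omega,b)\left(\lambda^{-1}\|e^\varphi D^2u\|^2+\lambda\|e^\varphi\nabla u\|^2+\lambda^3\|e^\varphi u\|^2\right).
$$

From now on, $C$ stands for positive numbers determined by $F,m,R,\Omega,b$ and an upper bound for $\|G\|_{H^3}$. They do not depend on $\lambda$ or $\beta$.

**Theorem 4.2** (global strict convexity). *For all $\lambda,\beta\ge0$, the functional $Q\mapsto J_{\lambda,\beta}(Q+G)$ has a Fréchet derivative $J'_{\lambda,\beta}(Q+G)\in H_0^3$ at each $Q\in\mathcal O$. There is a number $\lambda_1\ge1$, depending on the same parameters as $C$, with the following property. If $\lambda\ge\lambda_1$, $\beta\ge0$, $Q_1,Q_2\in\mathcal O$ and $h=Q_2-Q_1$, then*
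$$
\begin{aligned}
&J_{\lambda,\beta}(Q_2+G)-J_{\lambda,\beta}(Q_1+G)-[J'_{\lambda,\beta}(Q_1+G),h]\\
&\qquad\ge\frac1{32}\|D^2h\|^2+\frac\lambda8\|h\|_{H^1}^2+\beta\|h\|_{H^3}^2 .
\end{aligned}\tag{4.3}
$$

In [9, Theorem 4.2] the three coefficients are $C_2/\lambda$, $C_2\lambda$ and $\beta$. That theorem therefore follows with $C_2=1/32$.

Suppose that $B(m,R)$ is nonempty, and let $P$ be the projection of $H_0^3$ onto $\overline B$. Starting from any $Q_0\in\overline B$, the gradient projection method generates
$$
Q_n=P\left(Q_{n-1}-\gamma J'_{\lambda,\beta}(Q_{n-1}+G)\right).
$$

**Theorem 4.3** (convergence and error estimate). *For all $\lambda,\beta\ge0$, the derivative $J'_{\lambda,\beta}$ is Lipschitz on $\mathcal O+G$, with a constant $\Lambda$ which may depend on $\lambda$ and $\beta$. Let $\lambda\ge\lambda_1$, $\beta>0$ and $0<\gamma<4\beta/\Lambda^2$. Then $J_{\lambda,\beta}(\cdot+G)$ has exactly one minimizer $Q_{\min}$ on $\overline B$, and*
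$$
\|Q_n-Q_{\min}\|_{H^3}\le\theta^n\|Q_0-Q_{\min}\|_{H^3},\qquad \theta=(1-4\beta\gamma+\Lambda^2\gamma^2)^{1/2}<1 . \tag{4.4}
$$
*Assume further that $\|G-G^*\|_{H^3}\le\delta<1$, and that $Q^*\in B(m,R)$ satisfies $\alpha(Q^*+G^*)>m$ and $L(Q^*+G^*)=0$. Then*
$$
\|Q^*-Q_{\min}\|_{H^2}+\sqrt\lambda\,\|Q^*-Q_{\min}\|_{H^1}\le C\left(\delta e^{\lambda A(A+2b)}+\sqrt\beta\right). \tag{4.5}
$$

**Remarks 4.1.**

1. Theorem 4.2 includes $b=\beta=0$. This case is used in the computations of [9] but lies outside the theory there. We do not claim that the value $\lambda=1$ of those computations is large enough.

2. In [9, section 5.2], the product of $L(W)$ and the Taylor remainder of $F$ is bounded pointwise by $C(|h|^2+|\nabla h|^2)$. This presupposes that $\Delta W$ is bounded, which $W\in H^3$ does not ensure. The papers [10, 11] work in $H^p\subset C^2$, where the issue does not arise. Inequality (5.8) below settles it in $H^3$.

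3. For $\lambda=\lambda_1$ and $\beta=\delta^2$, estimate (4.5) gives an error $O(\delta)$, the rate found in [11]. The coefficient $c=|\nabla\tau|^2$ inherits this rate in $L_2$, since $\nabla\tau$ stays bounded.

4. The choice in [9, Theorem 4.6] is $\lambda=\eta\ln(1/\delta)$ with $\eta=1/(4(A+b)^2)$. The right side of (4.5) is then at most $C(\delta^{3/4}+\sqrt\beta)$, which implies the $H^2$ bounds stated there. We do not recover the $H^1$ bound $C\delta^{\eta/2}(\delta^{1/4}+\sqrt\beta)$ stated there, and it fails in general.

   To see this, take $Q^*=0$ and $G^*=(z,w_1,\dots,w_N)$ with constant $w_n$ and $\alpha(G^*)>m$. Then $L(G^*)=0$. Let $G=G^*+\delta\psi$, where $\psi\in H_0^3$, $0<\|\psi\|_{H^3}<1$ and $\delta$ is small. Since $-\delta\psi\in B(m,R)$ is an exact solution for the data $G$, estimate (4.5) with zero noise gives $Q_{\min}\to-\delta\psi$ in $H^1$ as $\beta\to0$. The bound in question would force $\delta\|\psi\|_{H^1}\le C\delta^{\eta/2+1/4}$ for all small $\delta$. This is impossible if $\eta>3/2$.

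## 5. Proofs

Apart from integration by parts, the proofs of Theorems 4.1 and 4.2 use only Hölder's inequality, Taylor's formula and the embeddings $H^1(\Omega)\subset L_6(\Omega)$ and $H^3(\Omega)\subset C^1(\overline\Omega)$.

### 5.1. Proof of Theorem 4.1

**Lemma 5.1.** *Let $f,g\in H^1(\Omega)$.*

(a) *Let $i\ne j$. If $f$ vanishes on the two faces normal to the $x_j$-axis and $g$ vanishes on the two faces normal to the $x_i$-axis, then $(\partial_if,\partial_jg)=(\partial_jf,\partial_ig)$.*

(b) *If $f$ vanishes on $\Gamma_0$, then $-2(\varphi'f,\partial_3f)\ge2\lambda\|f\|^2$.*

**Proof.** (a) By density, we may take $f$ smooth in $\overline\Omega$ and zero near its two faces. One integration by parts, without boundary terms, turns either side into $-(\partial_i\partial_jf,g)$.

(b) The left side equals $-\int_\Omega\varphi'\partial_3(f^2)=\int_\Omega\varphi''f^2+\varphi'(0)\int_{z=0}f^2$. $\square$

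Now put
$$
U=e^\varphi\nabla u,\qquad S=\partial_1U_1+\partial_2U_2-\varphi'U_3,\qquad X=\|e^\varphi\Delta u\| .
$$
Since $\varphi$ depends on $z$ alone,
$$
e^\varphi\Delta u=S+\partial_3U_3,\qquad \partial_jU_3=\partial_3U_j-\varphi'U_j\quad(j=1,2). \tag{5.1}
$$
The tangential derivatives of $u$ vanish on each face, so Lemma 5.1(a) applies to $f=U_i$, $g=U_j$ whenever $i\neq j$. Also, $U=0$ on $\Gamma_0$. The cross term of the first formula in (5.1) is therefore
$$
\begin{aligned}
(S,\partial_3U_3)&=\sum_{j=1}^2(\partial_3U_j,\partial_jU_3)-(\varphi'U_3,\partial_3U_3)\\
&=\sum_{j=1}^2\|\partial_3U_j\|^2-(\varphi'U,\partial_3U)\ \ge\ \sum_{j=1}^2\|\partial_3U_j\|^2+\lambda\|U\|^2 .
\end{aligned}
$$
The three steps use Lemma 5.1(a), the second formula in (5.1), and Lemma 5.1(b), in that order. Expanding $X^2=\|S+\partial_3U_3\|^2$ gives
$$
X^2\ \ge\ \|S\|^2+\|\partial_3U\|^2+2\lambda\|U\|^2 . \tag{5.2}
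$$
This contains the first inequality in (4.1).

For the second, let $v=e^\varphi u$, so that $U_3=\partial_3v-\varphi'v$. By Lemma 5.1(b),
$$
\|U_3\|^2\ge\|\varphi'v\|^2-2(\varphi'v,\partial_3v)\ge(4b^2\lambda^2+2\lambda)\|v\|^2 .
$$

Finally, $e^\varphi\nabla u_z=\partial_3U-\varphi'U$. Since $\partial_2U_1=\partial_1U_2$, Lemma 5.1(a) also gives
$$
\sum_{i,j=1}^2\|e^\varphi\partial_i\partial_ju\|^2=\|\partial_1U_1+\partial_2U_2\|^2=\|S+\varphi'U_3\|^2 .
$$
Consequently,
$$
\|e^\varphi D^2u\|^2\le\|S+\varphi'U_3\|^2+2\|\partial_3U-\varphi'U\|^2\le2\|S\|^2+4\|\partial_3U\|^2+6\|\varphi'U\|^2 .
$$
By (5.2), the first two terms on the right total at most $4X^2$, and $\|\varphi'U\|^2\le2\lambda(A+b)^2X^2$. This proves (4.2). $\square$

### 5.2. Proof of Theorem 4.2

For $Q\in\mathcal O$, the values of $(\nabla(Q+G),Q+G)$ lie in a fixed compact convex set $\mathcal K$, namely the intersection of a closed ball with $\{\alpha\ge m/2\}$. Choose $K$ so that, on $\mathcal K$, we have $|F|\le K$ and both $F$ and $DF$ are $K$-Lipschitz.

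Let $W=Q_1+G$ and $\zeta=(\nabla h,h)$, and write $L'(W)h=\Delta h+DF(\nabla W,W)\zeta$. By Taylor's formula, the increment $Y=L(W+h)-L(W)$ satisfies
$$
|Y-\Delta h|\le K|\zeta|,\qquad Y=L'(W)h+E,\qquad |E|\le K|\zeta|^2 . \tag{5.3}
$$
Expanding the squares in the functional, we obtain
$$
J_{\lambda,\beta}(W+h)-J_{\lambda,\beta}(W)=2(e^\varphi L(W),e^\varphi L'(W)h)+2\beta[W,h]+I+\beta\|h\|_{H^3}^2, \tag{5.4}
$$
where
$$
I=\|e^\varphi Y\|^2+2(e^\varphi L(W),e^\varphi E).
$$
For fixed $\lambda$, (5.3) shows that $I=O(\|h\|_{H^3}^2)$. The first two terms on the right of (5.4) are linear and bounded in $h\in H_0^3$. Hence the Fréchet derivative exists, and these two terms equal $[J'_{\lambda,\beta}(W),h]$.

It remains to bound $I$ from below. Let $\lambda\ge1$ and set
$$
X=\|e^\varphi\Delta h\|,\qquad \xi=e^\varphi\zeta,\qquad r=K^2+2K|L(W)| .
$$
From (5.3) we have $|Y|^2\ge\frac12|\Delta h|^2-K^2|\zeta|^2$, and so
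$$
I\ge\frac12X^2-\int_\Omega r|\xi|^2\,d\mathbf x . \tag{5.5}
$$
Apply Theorem 4.1 to each component of $h$. Estimate (4.1) gives
$$
\|\xi\|\le\lambda^{-1/2}X . \tag{5.6}
$$
Since $\partial_j\xi=e^\varphi\partial_j\zeta+(\partial_j\varphi)\xi$, estimates (4.2) and (5.6) give
$$
\|\xi\|_{L_6}\le C\|\xi\|_{H^1}\le C\left(\|e^\varphi D^2h\|+\lambda\|\xi\|\right)\le C\lambda^{1/2}X . \tag{5.7}
$$
Moreover, $\|r\|_{L_6}\le C$, because $\|\Delta W\|_{H^1}\le C$ and $|F|\le K$. Hölder's inequality with exponents $6$, $4/3$ and $12$ now yields
$$
\int_\Omega r|\xi|^2\,d\mathbf x\le\|r\|_{L_6}\|\xi\|^{3/2}\|\xi\|_{L_6}^{1/2}\le C\lambda^{-1/2}X^2 . \tag{5.8}
$$
With the constant $C$ of (5.8), put $\lambda_1=\max(1,16C^2)$. Then (5.5) gives $I\ge X^2/4$ for $\lambda\ge\lambda_1$.

Since $e^\varphi\ge1$, estimate (5.6) implies $\lambda\|h\|_{H^1}^2\le X^2$. Estimate (4.2) with $\lambda=0$ implies $\|D^2h\|^2\le4\|\Delta h\|^2\le4X^2$. Thus
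$$
I\ge\frac1{32}\|D^2h\|^2+\frac\lambda8\|h\|_{H^1}^2,
$$
and (4.3) follows from (5.4). $\square$

### 5.3. Proof of Theorem 4.3

The argument is the standard one; cf. [1]. Abbreviate $J(Q)=J_{\lambda,\beta}(Q+G)$. By the choice of $K$, the maps $W\mapsto L(W)\in L_2$ and $W\mapsto L'(W)\in\mathcal L(H^3,L_2)$ are bounded and Lipschitz on $\mathcal O+G$. The formula for the derivative in (5.4) then shows that $J'$ is Lipschitz.

Adding (4.3) to the same inequality with $Q_1$ and $Q_2$ interchanged gives
$$
[J'(Q_2)-J'(Q_1),h]\ge2\beta\|h\|_{H^3}^2 .
$$
It follows that
$$
\|h-\gamma(J'(Q_2)-J'(Q_1))\|_{H^3}\le\theta\|h\|_{H^3}.
$$
As $P$ does not increase distances, $Q\mapsto P(Q-\gamma J'(Q))$ is a $\theta$-contraction of $\overline B$. Its fixed point $Q_{\min}$ satisfies (4.4). By the characterization of the projection, $[J'(Q_{\min}),Q-Q_{\min}]\ge0$ for all $Q\in\overline B$. Hence (4.3) gives
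$$
J(Q)-J(Q_{\min})\ge\frac1{32}\|D^2(Q-Q_{\min})\|^2+\frac\lambda8\|Q-Q_{\min}\|_{H^1}^2,\qquad Q\in\overline B. \tag{5.9}
$$
In particular, $Q_{\min}$ is the only minimizer.

Enlarge the ball defining $\mathcal K$ so that $\mathcal K$ also contains the values of $(\nabla(Q^*+G^*),Q^*+G^*)$. Then
$$
\|L(Q^*+G)\|=\|L(Q^*+G)-L(Q^*+G^*)\|\le C\delta .
$$
Since $\varphi\le\lambda A(A+2b)$, we get $J(Q^*)\le C(\delta^2e^{2\lambda A(A+2b)}+\beta)$. Taking $Q=Q^*$ in (5.9) and using $J(Q_{\min})\ge0$ proves (4.5). $\square$
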